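\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Av}{\operatorname{Av}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\title{The gap between the hypermetric cone and the cut cone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The hypermetric cone $HYP_n$ contains the cone $CUT_n$ of $\ell_1$-embeddable semimetrics on $n$ points, strictly for $n\geq 7$. We determine the gap between the two cones up to a factor $\log\log n$: some hypermetrics on $n$ points need distortion
\[
\Omega\big(\sqrt{\log n}/\log\log n\big)
\]
to be embedded into $\ell_1$, while $O(\sqrt{\log n})$ is known to suffice. Such hypermetrics occur on the vertices of extreme Delaunay polytopes. If all $k$-point subspaces are also required to embed isometrically into $\ell_1$, the gap is still $\Omega(\sqrt{\log n}/(\log k+\log\log n))$. The lower bounds hold even for the average distance, and so for the corresponding relaxations of the uniform sparsest cut problem.
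\end{abstract}

\section{Introduction}
For a vector $d=(d_{ij})_{1\leq i<j\leq n}$ consider the {\em hypermetric inequalities}
\begin{equation}\label{hyp}
\En_d(b):=-\sum_{1\leq i<j\leq n}b_ib_jd_{ij}\geq 0,\qquad b\in\Z^n,\quad \sum_{i=1}^n b_i=1.
\end{equation}
Their solutions form the {\em hypermetric cone} $HYP_n$. The {\em cut} $\delta_S$ takes the value $1$ on the pairs separated by the set $S$ and $0$ on the others. The cuts generate the {\em cut cone} $CUT_n$, which consists of the semimetrics isometrically embeddable into $\ell_1$. One has $CUT_n\subset HYP_n$, and the inequalities (\ref{hyp}) are the classical necessary conditions for $\ell_1$-embeddability; the standard reference is \cite{DL}.

The two cones are equal for $n\leq 6$. Deza and Dutour \cite{DD} described their difference for $n=7$: apart from the cuts, $HYP_7$ has $26$ orbits of extreme rays, all coming from the Schl\"afli polytope. The cone $HYP_8$ was computed in \cite{DD8}. We ask how large the difference becomes when $n$ grows. The {\em distortion} $c_1(d)$ of a semimetric $d$ is the least $D\geq 1$ such that $d'\leq d\leq Dd'$ for some $d'\in CUT_n$. Put
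\[
\gamma_n=\sup\{c_1(d):d\in HYP_n\}.
\]
If $\gamma_n$ were bounded, the hypermetric inequalities would characterize $\ell_1$ up to a constant factor. We know of no earlier published proof that it is unbounded. We show that
\begin{equation}\label{main}
c\,\frac{\sqrt{\log n}}{\log\log n}\leq\gamma_n\leq C\sqrt{\log n}.
\end{equation}
Here and below $c$ and $C$ denote positive absolute constants.

The upper bound is known. Every hypermetric is a semimetric of {\em negative type}, i.e.\ it is also a squared Euclidean distance, and Chang, Naor and Ren \cite{CNR} proved $c_1(d)=O(\sqrt{\log n})$ for this larger class. Khot and Vishnoi \cite{KV} showed that the distortion is unbounded on that class, and Naor and Young \cite{NY} obtained the lower bound $c\sqrt{\log n}$. When only the average distance has to be preserved, a recent preprint of OpenAI \cite{OA} gives the lower bound $c\sqrt{\log n}/(\log\log n)^3$. Among the inequalities (\ref{hyp}), these results guarantee only the triangle inequalities.

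Much less was known when further valid inequalities of $CUT_n$ are imposed. Khot and Saket \cite{KS} and Raghavendra and Steurer \cite{RS} constructed semimetrics of negative type whose $k$-point subspaces lie in $CUT_k$. Their lower bounds are powers of $\log\log\log n$ and $\log\log n$, respectively. Kane and Meka \cite{KM} reached $\exp(c\sqrt{\log\log n})/k$, under the stronger local condition given by $k$ rounds of the Sherali--Adams hierarchy. Our examples satisfy all of (\ref{hyp}), have all their $k$-point subspaces in $CUT_k$, and need distortion $c\sqrt{\log n}/(\log k+\log\log n)$, even on average.

We take from \cite{OA} the idea of rounding a cube along several families of random directions, and of correcting a common Hilbert space embedding within each family. The smoothing argument which bounds maps into $\ell_1$, and the final duplication of points, also come from there. The distance itself and the proofs of hypermetricity and of local embeddability are new. The main difficulty is that the support of $b$ in (\ref{hyp}) is unrestricted, so that very many short segments can together have a large effect.

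Section \ref{ultra} contains two facts on ultrametrics. In section \ref{constr} we construct the distance, and in section \ref{check} we prove that it is hypermetric. In section \ref{embed} we study its embeddings into $\ell_1$ and obtain the main result, Theorem \ref{thm}.

\section{Hypermetrics and ultrametrics}\label{ultra}
A {\em kernel} on a finite set $X$ is a symmetric real function on $X\times X$ vanishing on the diagonal. We write $HYP(X)$ and $CUT(X)$ for the two cones on $X$, and $e_v$ for the unit vectors of $\Z^X$. If $d(v,w)=\|x_v-x_w\|^2$ in a Hilbert space and $\sum b_v=1$, then
\begin{equation}\label{energy}
\En_d(b)=\Big\|\sum_v b_vx_v\Big\|^2-\sum_v b_v\|x_v\|^2 .
\end{equation}
This identity underlies Assouad's theorem that the hypermetrics are the squared distances between vertices of Delaunay polytopes of lattices. The cone $HYP_n$ is polyhedral. Each of its extreme rays comes from a Delaunay polytope of dimension less than $n$ which is {\em extreme}: its only affine images that are again Delaunay polytopes are similar to it. See \cite{DGL} and chapters 14--16 of \cite{DL}.

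A metric $\tau$ is an {\em ultrametric} if $\tau(v,w)\leq t$ is an equivalence relation for every $t\geq 0$. We denote by $\Pi_t$ the partition into its classes. Ultrametrics will serve to absorb errors, in two ways.

\begin{proposition}\label{transport}
Let $\tau$ be an ultrametric on $X$. Every $b\in\Z^X$ with $\sum b_v=1$ can be written as
\begin{equation}\label{dipoles}
b=e_p+\sum_\alpha(e_{u_\alpha}-e_{w_\alpha}),\qquad u_\alpha\neq w_\alpha,
\end{equation}
with $\sum_\alpha\tau(u_\alpha,w_\alpha)\leq\En_\tau(b)$.
\end{proposition}
\begin{proof}
Write $b(P)=\sum_{v\in P}b_v$. Since $\tau=\int_0^\infty\one[\tau>t]\,dt$, we have
\[
\En_\tau(b)=\frac12\int_0^\infty\Big(\sum_{P\in\Pi_t}b(P)^2-1\Big)dt .
\]
Descending through the partitions, we find a point $p$ such that $b(P)\geq1$ for every class $P$ containing $p$. The vector $b'=b-e_p$ then satisfies
\[
\sum_{P\in\Pi_t}|b'(P)|=\sum_{P\in\Pi_t}|b(P)|-1\leq\sum_{P\in\Pi_t}b(P)^2-1 .
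\]
Place $|b'_v|$ tokens with the sign of $b'_v$ at each $v$. Let $t$ increase, and match tokens of opposite signs as soon as they lie in one class. At time $t$ the class $P$ holds $|b'(P)|$ unmatched tokens. So at most $\frac12\sum_{P\in\Pi_t}|b'(P)|$ pairs of the final matching are longer than $t$. Integrate over $t$.
\end{proof}

The next statement is a version, for all scales at once, of the familiar fact that the equilateral metric is interior to the cut cone.

\begin{proposition}\label{absorb}
Let $\tau$ be an ultrametric on a set $T$ of at most $k$ points. If a kernel $K$ satisfies $|K(u,w)-K(v,w)|\leq\tau(u,v)/(4k^2)$ for all $u,v,w\in T$, then $\tau+K\in CUT(T)$.
\end{proposition}
\begin{proof}
Order $T$. For $i\in\Z$ let $\pi_i(v)$ be the first point of the class of $v$ in $\Pi_{2^i}$, and put
\[
K_i(v,w)=K(\pi_iv,\pi_iw)-K(\pi_{i+1}v,\pi_{i+1}w).
\]
Only finitely many $K_i$ are non-zero, their sum is $K$, and $|K_i|\leq 2^i/k^2$. Hence
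\[
\tau+K=\sum_{i\in\Z}\int_{2^{i-1}}^{2^i}\big(\one[\tau>t]+2^{1-i}K_i\big)\,dt .
\]
The integrand vanishes inside each class of $\Pi_t$. Between two classes $P\neq P'$ it has a constant value $1+a_{PP'}$, with $|a_{PP'}|\leq2/k^2$. Choose signs $(x_P)_{P\in\Pi_t}$ with probability
$2^{-|\Pi_t|}(1-\sum_{\{P,P'\}}a_{PP'}x_Px_{P'})$, which is non-negative. Then $x_P\neq x_{P'}$ with probability $(1+a_{PP'})/2$. So the integrand is twice an average of cuts.
\end{proof}

We will combine these facts with the theorem of Fakcharoenphol, Rao and Talwar \cite{FRT}: for every metric $\rho_0$ on a finite set $X$ there is a random ultrametric $\tau$ such that
\begin{equation}\label{frt}
\tau\geq\rho_0\mbox{ always, and }\E\tau\leq C\log|X|\cdot\rho_0 .
\end{equation}

\section{Constructing the distance}\label{constr}
Let $L$ be an integer larger than a suitable absolute constant. Let $m\leq L$ be an integer such that $q=\lfloor c_0m/\log L\rfloor\geq1$, where $c_0>0$ is a small absolute constant. Put
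\[
\lambda=L^{-3},\quad B=L^{24},\quad \varepsilon=L^{-36},\quad N=L^{80},\quad \eta=L^{-120},\quad r=5L\eta .
\]
The Euclidean norm is written $|\cdot|$. The construction has three steps:
\begin{enumerate}
\item We choose two families of $N$ directions in $\R^m$ which have almost the same statistics, but no sparse linear relations.
\item We round a cube along each family, with mesh $\eta$. This gives two finite sets $X_1$ and $X_2$.
\item On $X_1\sqcup X_2$ we add a squared Hilbert distance and a small average of ultrametrics.
\end{enumerate}

\subsection*{The directions}
Let $h(x)=\{x\}(1-\{x\})$, where $\{x\}$ is the fractional part. This is the least variance of an integer-valued random variable with mean $x$. The function $h$ is $1$-Lipschitz, and
\begin{equation}\label{hfacts}
h(x+y)\leq h(x)+h(y),\qquad h(x)\geq|x|-x^2 .
\end{equation}
The first inequality follows by adding independent variables, the second from $i^2\geq|i|$ for $i\in\Z$.

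Let $Q=\{\pm1/\sqrt m\}^m$. A {\em half-space} is a set $\{g\in Q:g\cdot z>a\}$, with $z=0$ allowed. Since $Q$ is finite, weak inequalities define the same sets. Let $\mathcal A$ be the family of unions of at most $L$ sets, each an intersection of three half-spaces. Let $\mathcal F$ consist of the functions $\one_A(g)$ and $\sqrt m\,g^{(i)}\one_A(g)$, where $A\in\mathcal A$ and $g^{(i)}$ is a coordinate of $g$. For $f:Q\to\R$ put
\[
\|f\|_*=\min\Big\{\sum|a_i|:f=\sum a_if_i,\ f_i\in\mathcal F\Big\}.
\]
This is a norm; it is finite because points of $Q$ are half-spaces. We have
\begin{equation}\label{norm}
\max|f|\leq\|f\|_*,\qquad\|(g\cdot z+a)\one_A\|_*\leq|z|+|a|\quad(A\in\mathcal A).
\end{equation}
Let $J=J_1\sqcup J_2$ with $|J_1|=|J_2|=N$. Given vectors $g_j\in Q$, $j\in J$, we write $\Av_s$ for the average over $j\in J_s$. Thus $\Av_sf=\frac1N\sum_{j\in J_s}f(g_j)$. Put $\Delta f=\Av_1f-\Av_2f$, and let $\E f$ be the mean of $f$ over $Q$.

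\begin{proposition}\label{dirs}
The vectors $g_j$ can be chosen so that:
\begin{enumerate}
\item[(i)] $\frac12|x|\leq|\sum_jx_jg_j|\leq2|x|$ for all $x\in\R^J$ with at most $2q$ non-zero coordinates;
\item[(ii)] $|\Av_sf-\E f|\leq\frac\varepsilon2\|f\|_*$ for all $f$ and $s$; in particular, $|\Delta f|\leq\varepsilon\|f\|_*$;
\item[(iii)] $|\Delta(h\circ f)|\leq L^{12}\varepsilon$ whenever $\|f\|_*\leq L^{12}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Take the $g_j$ independent and uniform in $Q$. Statement (i) is the restricted isometry property of a random sign matrix. For small $c_0$ it holds with probability at least $1-2e^{-cm}$ \cite[Theorem 5.2]{BDDW}, and $m$ is large because $q\geq1$.

Half-spaces have at most $(N+1)^{m+1}$ traces on $N$ points. So $\mathcal F$ has at most $D=(m+1)(N+1)^{3L(m+1)}$ restrictions to $N$ points, and $\log(2D)\leq L^3$. Let $\chi$ be $1$-Lipschitz with $\chi(0)=0$, and let $\sigma_j$ be independent random signs. Symmetrization, the contraction principle \cite[Theorem 4.12]{LT} and the subgaussian maximal inequality give
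\[
\E\sup_{\|f\|_*\leq a}|\Av_s\chi(f)-\E\chi(f)|\leq4a\,\E\max_{f\in\mathcal F}\Big|\frac1N\sum_{j\in J_s}\sigma_jf(g_j)\Big|\leq4a\sqrt{\frac{2\log(2D)}N}\leq aL^{-38}.
\]
Apply this with $(\chi,a)=(\mathrm{id},1)$ and with $(\chi,a)=(h,L^{12})$. By Markov's inequality, (ii) and (iii) hold with probability at least $1-8L^{-2}$.
\end{proof}

Fix such vectors. Khintchine's inequality $\E|g\cdot z|\geq|z|/\sqrt{3m}$, together with (ii) and (\ref{norm}), gives
\begin{equation}\label{khin}
\Av_s|g\cdot z|\geq|z|/(2\sqrt m)\qquad(z\in\R^m).
\end{equation}

\subsection*{The points}
For $\theta\in(-2,2)^m$ and $s=1,2$ put
\[
y_s(\theta)=\big(\eta\lfloor g_j\cdot\theta/\eta\rfloor\big)_{j\in J_s}.
\]
Let $X_s$ be the range of $y_s$, and let $X=X_1\sqcup X_2$. We call $X_1$ and $X_2$ the {\em parts}, and write $s(v)=s$ for $v\in X_s$. The value $y_s(\theta)$ is determined by the position of $\theta$ relative to fewer than $L^{201}$ closed half-spaces of $\R^m$. The usual bound for hyperplane arrangements gives
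\begin{equation}\label{size}
|X|\leq2L^{201m}\leq L^{202m}.
\end{equation}

For $v,w\in X_s$ put $\rho(v,w)=\Av_s|v_j-w_j|$. Define a metric $\rho_0$ on $X$ as $\min(\rho,\lambda)$ inside each part, and as $\lambda$ between the parts. Its non-zero values are at least $\eta/N$.

By (\ref{khin}), the eigenvalues of the matrix $G_s=\Av_s\,g_jg_j^T$ are at least $1/(4m)$. For $v\in X_s$ define the {\em position} $\theta_v=G_s^{-1}\Av_s(v_jg_j)$. For $v,w\in X_s$ and $j\in J_s$ we get
\begin{equation}\label{pos}
|\theta_v-\theta_w|\leq4L\rho(v,w),\qquad|\theta_{y_s(\theta)}-\theta|\leq4L\eta,\qquad|v_j-g_j\cdot\theta_v|\leq r .
\end{equation}
In particular $|\theta_v|\leq3\sqrt L$. So, for all $v,w\in X$,
\begin{equation}\label{pos2}
|\theta_v-\theta_w|\leq L^4\rho_0(v,w)\leq L .
\end{equation}

\subsection*{The distance}
Let $\psi(x)=\int_0^1\one[x>\lambda\xi]\,d\xi$. This function rises linearly from $0$ to $1$ on $[0,\lambda]$. Let $\xi_1,\xi_2$ be independent and uniform in $[0,1]$. For $|x|,|y|\leq L/2$ one has
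\begin{gather}
\int_{-L}^L\psi(x-t)\big(1-\psi(x-t)\big)dt=\lambda/6,\label{sixth}\\
\phi(x-y):=\int_{-L}^L\big(\psi(x-t)-\psi(y-t)\big)^2dt=\E|x-y+\lambda(\xi_1-\xi_2)|-\frac\lambda3\leq\frac{(x-y)^2}\lambda.\label{phi}
\end{gather}
The identity in (\ref{phi}) splits the second moment of $\one[x>t+\lambda\xi_2]-\one[y>t+\lambda\xi_1]$ into squared mean and variance. The inequality follows from $\int(\psi')^2=1/\lambda$.

Let $\Omega_s=J_s\times[-L,L]\times[0,1]$, with mass $1/N$ for each index and Lebesgue measure on the intervals. The space $\Omega=\Omega_1\sqcup\Omega_2$ has mass $4L$, and $\|\cdot\|$ will denote the norm of $L^2(\Omega)$. For $v\in X_s$ define three functions of $(j,t,\xi)\in\Omega$:
\begin{align*}
F_v&=\psi(g_j\cdot\theta_v-t),\\
R_v&=\one_{\Omega_s}\cdot\big(\psi(v_j-t)-\psi(g_j\cdot\theta_v-t)\big),\\
U_v&=\one_{\Omega_s}\cdot\big(\one[v_j>t+\lambda\xi]-\psi(v_j-t)\big).
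\end{align*}
Thus $F_v$ records the position, $R_v$ records the rounding error, and $U_v$ is what makes $F_v+R_v+U_v$ integer-valued on $\Omega_s$. The mean of $U_v$ in $\xi$ is zero, and
\begin{equation}\label{small}
\|U_v\|^2=\lambda/6,\qquad\|R_v\|^2\leq r^2/\lambda=25L^5\eta^2 .
\end{equation}
Let $\tau$ be the random ultrametric given by (\ref{frt}) for $\rho_0$. Our distance is $d=d_1+d_2$, where
\begin{align*}
d_1(v,w)&=\|F_v+2R_v-F_w-2R_w\|^2+2\|U_v-U_w\|^2+B\|R_v-R_w\|^2,\\
d_2(v,w)&=L^{-2}\,\E\tau(v,w).
\end{align*}
By (\ref{frt}) and (\ref{size}) we have $d_2\leq\rho_0$.

We now compare $d_1$ with a signed combination of cuts. Call a kernel $K$ {\em negligible} if
\[
|K(u,w)-K(v,w)|\leq CL^{-5}\rho_0(u,v)\quad\mbox{for all }u,v,w,
\]
and write $K\approx K'$ if $K-K'$ is negligible. A kernel bounded by $CL^{30}\eta^2$ is negligible, because $L^{30}\eta^2=L^{-10}\eta/N$.

Put $z_j(v)=v_j$ if $j\in J_{s(v)}$, and $z_j(v)=g_j\cdot\theta_v$ otherwise. Define two heights
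\[
\tilde\ell_v=z_j(v)-\lambda\xi_{s(v)},\qquad\ell_v=g_j\cdot\theta_v-\lambda\xi_{s(v)},
\]
and the following members of $CUT(X)$:
\[
\zeta_s(v,w)=\Av_s\E|\tilde\ell_v-\tilde\ell_w|,\qquad\nu_s(v,w)=\Av_s\E|\ell_v-\ell_w| .
\]

\begin{proposition}\label{shape}
The distance $d=d_1+d_2$ has the following properties:
\begin{enumerate}
\item[(i)] $d_1\approx2(\zeta_1+\zeta_2-\nu_2)$;
\item[(ii)] $\rho\leq d\leq4\rho$ inside each part;
\item[(iii)] $d(y_1(\theta),y_2(\theta))\leq2\lambda$ for all $\theta\in(-2,2)^m$.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $z=\theta_v-\theta_w$ and $a_s=\Av_s\phi(g\cdot z)$. We use the identity $\|x+2y\|^2=2\|x+y\|^2-\|x\|^2+2\|y\|^2$ and the relation $F_v+R_v=\psi(z_j(v)-t)$. The quantity $\|U_v-U_w\|^2$ equals $\rho(v,w)-\Av_s\phi(v_j-w_j)$ inside $X_s$, and $\lambda/3$ between the parts. So, up to the term $(B+2)\|R_v-R_w\|^2\leq L^{30}\eta^2$, the value $d_1(v,w)$ is
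\begin{equation}\label{cases}
\begin{array}{ll}
2\rho(v,w)+a_{3-s}-a_s&\mbox{inside }X_s,\\[1mm]
\frac2N\sum_{j\in J}\phi(z_j(v)-z_j(w))-a_1-a_2+\frac{2\lambda}3&\mbox{between the parts.}
\end{array}
\end{equation}
Subtract $2(\zeta_1+\zeta_2-\nu_2)$ and use (\ref{phi}). What remains is $a_2-a_1$ inside $X_1$ and between the parts, and $a_1-a_2-2\Delta|g\cdot z|$ inside $X_2$.

For any real $a$, the function $z\mapsto\Delta|g\cdot z+a|$ vanishes at $0$. It is $2\varepsilon$-Lipschitz, as one sees by differentiating along a segment and applying (\ref{norm}) and Proposition \ref{dirs}(ii). By (\ref{phi}), the same holds for $a_1-a_2$. So each remainder is a $6\varepsilon$-Lipschitz function of $z$ vanishing at $0$. Replace $v$ by a point $u$. By (\ref{pos2}), the remainder changes by at most $6\varepsilon L^4\rho_0(u,v)$ if $u$ is in the same part, and by at most $12\varepsilon L=12\varepsilon L^4\rho_0(u,v)$ otherwise. This proves (i).

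Inside a part, (\ref{cases}) and (\ref{pos}) give $|d_1-2\rho|\leq(8\varepsilon L+L^{-10})\rho\leq\rho$. For the two points in (iii), (\ref{pos}), (\ref{phi}) and (\ref{small}) give $d_1\leq2\lambda/3+CL^{30}\eta^2\leq\lambda$. Since $0\leq d_2\leq\rho_0$, (ii) and (iii) follow.
\end{proof}

\section{Checking the hypermetric inequalities}\label{check}
Fix $b\in\Z^X$ with $\sum b_v=1$. We show that $\En_d(b)\geq0$.

Some value of the random ultrametric satisfies $\En_\tau(b)\leq L^2\En_{d_2}(b)$. Proposition \ref{transport} then gives a representation (\ref{dipoles}) with
\[
W:=\sum_\alpha\rho_0(u_\alpha,w_\alpha)\leq L^2\En_{d_2}(b).
\]
It is therefore enough to prove that $\En_{d_1}(b)\geq-W/L^2$. If $W=0$, then $b=e_p$ and there is nothing to prove. Otherwise the number of pairs is between $1$ and $NW/\eta$, so $\sum|b_v|\leq3NW/\eta$.

Put $F=\sum b_vF_v$, $R=\sum b_vR_v$, $U=\sum b_vU_v$ and $\omega(x)=x^2-x$. Unmarked integrals are over $\Omega$. The identity $\omega(x+2y)=2\omega(x+y)-\omega(x)+2y^2$ and (\ref{sixth}) give
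\[
\int\omega(F_v+2R_v)=-\lambda/3+2\|R_v\|^2 .
\]
Apply (\ref{energy}) to the three terms of $d_1$. In the first one we may replace squares by $\omega$, since the linear terms cancel. Using $2\|U_v\|^2=\lambda/3$, we obtain
\[
\En_{d_1}(b)=\En_0-(B+2)\sum_vb_v\|R_v\|^2,\qquad\En_0:=\int\omega(F+2R)+2\|U\|^2+B\|R\|^2 .
\]
By (\ref{small}), the subtracted term is at most $75(B+2)NL^5\eta W\leq W/L^3$. So it suffices to prove
\begin{equation}\label{goal}
\En_0\geq-W/L^3 .
\end{equation}

For $g\in Q$ and $t\in[-L,L]$ put
\[
M_s(g,t)=\sum_{v\in X_s}b_v\psi(g\cdot\theta_v-t),\qquad M_s^0(g,t)=M_s(g,t)-\one[p\in X_s]\,\psi(g\cdot\theta_p-t).
\]
Substituting $g=g_j$, we also regard these as functions on the whole of $\Omega$. Then
\[
F=M_1+M_2=F_p+M_1^0+M_2^0 .
\]
We need two estimates. The first uses the integrality of $b$. Let $Y$ be the function equal to $M_s+R$ on $\Omega_s$. On $\Omega_s$ the sum $Y+U=\sum_{v\in X_s}b_v\one[v_j>t+\lambda\xi]$ is an integer, and its mean in $\xi$ is $Y$. Hence
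\begin{equation}\label{variance}
\|U\|^2\geq\int h(Y).
\end{equation}
The second estimate does not involve the number of pairs in (\ref{dipoles}). For every $t$ and every half-space $H$, including $H=Q$,
\begin{equation}\label{complexity}
\|\one_HM_s^0(\cdot,t)\|_*\leq L^7W .
\end{equation}
Indeed, a pair $u,w$ with both points in $X_s$ contributes to $M_s^0$ the function
\[
\frac1\lambda\int_0^1g\cdot(\theta_u-\theta_w)\,\one\big[0<g\cdot(a\theta_u+(1-a)\theta_w)-t<\lambda\big]\,da .
\]
After multiplication by $\one_H$ its norm is at most $|\theta_u-\theta_w|/\lambda\leq L^7\rho_0(u,w)$, by (\ref{norm}) and (\ref{pos2}). A pair with exactly one point in $X_s$ contributes, up to sign, an average of indicators of half-spaces. The corresponding norm is at most $1=L^3\rho_0(u,w)$. The other pairs contribute nothing.

We now prove (\ref{goal}) in three cases.

\medskip\noindent{\bf Case 1: $W\geq L^4$.} Since $\omega\geq-1/4$ and $\Omega$ has mass $4L$, we have $\En_0\geq-L\geq-W/L^3$.

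\medskip\noindent{\bf Case 2: $L^{-19}\leq W\leq L^4$.} By (\ref{complexity}), $\|M_s(\cdot,t)\|_*\leq1+L^{11}\leq L^{12}$. So Proposition \ref{dirs}(iii) applies for each $t$. It says that $M_s$ is about as close to being integer-valued in the directions of the other family as in its own:
\[
\int h(M_s)\leq2\int_{\Omega_s}h(M_s)+2L^{13}\varepsilon .
\]
By (\ref{hfacts}) and the Lipschitz property of $h$,
\begin{align*}
-\int\omega(F+2R)\leq\int h(F+2R)&\leq\int h(M_1)+\int h(M_2)+2\int|R|\\
&\leq2\int h(Y)+4\int|R|+4L^{13}\varepsilon .
\end{align*}
Now use (\ref{variance}) and $4|R|\leq BR^2+4/B$. This gives
\[
\En_0\geq-16L/B-4L^{13}\varepsilon=-20L^{-23}\geq-W/L^3 .
\]

\medskip\noindent{\bf Case 3: $W\leq L^{-19}$.} Here every error must be proportional to $W$, so we expand around $p$. The function $\sigma=2F_p-1=\omega'(F_p)$ satisfies $|\sigma|\leq1$. For fixed $t$ it is an average of functions $\one_H-\one_{Q\setminus H}$, with $H$ a half-space. So (\ref{complexity}) gives $\|\sigma M_s^0\|_*\leq2L^7W$, and Proposition \ref{dirs}(ii) gives
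\[
\int\sigma M_s^0\geq2\int_{\Omega_s}\sigma M_s^0-4L^8\varepsilon W .
\]
Let $V$ be the function equal to $M_s^0+R$ on $\Omega_s$. Since $\omega$ is convex,
\begin{equation}\label{tangent}
\int\omega(F+2R)\geq\int\omega(F_p)+\int\sigma\,(M_1^0+M_2^0+2R)\geq-\frac\lambda3+2\int\sigma V-8L^8\varepsilon W .
\end{equation}
This step is the reason for the coefficient $2$ in $F_v+2R_v$.

On $\Omega_{s(p)}$ we have $Y=F_p+V$, so $h(Y)\geq-\omega(Y)=-\omega(F_p)-\sigma V-V^2$. On the other half of $\Omega$ we have $Y=V$, so $h(Y)\geq|V|-V^2\geq-\sigma V-V^2$. By (\ref{variance}) and (\ref{sixth}),
\begin{equation}\label{tangent2}
2\|U\|^2\geq\frac\lambda3-2\int\sigma V-2\|V\|^2 .
\end{equation}
Finally, $|M_s^0|\leq L^7W$ by (\ref{complexity}), so $\|V\|^2\leq8L^{15}W^2+2\|R\|^2$. Adding (\ref{tangent}) and (\ref{tangent2}), we find
\[
\En_0\geq(B-4)\|R\|^2-16L^{15}W^2-8L^8\varepsilon W\geq-(16L^{-4}+8L^{-28})W\geq-W/L^3 .
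\]

Thus (\ref{goal}) always holds, and we have proved:

\begin{proposition}\label{ishyp}
The distance $d$ belongs to $HYP(X)$.
\end{proposition}

In particular $d$ satisfies the triangle inequalities. By Proposition \ref{shape}, its diameter is at most $20\sqrt m$.

\section{Embedding properties of the distance and of its restrictions}\label{embed}
We begin with small subsets. On them the negative term in Proposition \ref{shape}(i) can be cancelled.

\begin{proposition}\label{local}
If $T\subset X$ has at most $L$ points, then the restriction of $d$ to $T$ belongs to $CUT(T)$.
\end{proposition}
\begin{proof}
All kernels are now restricted to $T$. We have
\[
\zeta_s=\Av_s\E\int_\R\delta_{\{v:\tilde\ell_v>t\}}\,dt,\qquad\nu_s=\Av_s\E\int_\R\delta_{\{v:\ell_v>t\}}\,dt .
\]
Call $(g,\xi_1,\xi_2,t)$ {\em close} if $|g\cdot\theta_v-\lambda\xi_2-t|\leq r$ for some $v\in T\cap X_2$. Let $\zeta_s'$ and $\nu_s'$ be the same integrals, taken only over the parameters for which $(g_j,\xi_1,\xi_2,t)$ is close. We claim that
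\begin{equation}\label{three}
\zeta_2-\nu_2=\zeta_2'-\nu_2',\qquad\nu_2'\approx\nu_1',\qquad\nu_1'\approx\zeta_1' .
\end{equation}

For $j\in J_2$ the two heights agree on $X_1$ and differ by at most $r$ on $X_2$. So the two cuts agree on $T$ unless the parameters are close. This is the first relation.

For the second one, fix $u,v,w\in T$ and $\xi_1,\xi_2$, and regard the heights $\ell$ as affine functions of $g\in Q$. Put $\Psi(g,t)=\one[\mbox{close}]\cdot(\one[\ell_w\leq t]-\one[\ell_w>t])$. Then $\nu_s'(u,w)-\nu_s'(v,w)$ is the expectation of $\Av_sf$, where
\[
f(g)=\int_\R\big(\one[\ell_u>t]-\one[\ell_v>t]\big)\Psi(g,t)\,dt=\int_0^1(\ell_u-\ell_v)\,\Psi\big(g,a\ell_u+(1-a)\ell_v\big)\,da .
\]
For each $a$, the last factor is a difference of the indicators of two sets in $\mathcal A$. By (\ref{norm}) and (\ref{pos2}),
\[
\|f\|_*\leq2\big(|\theta_u-\theta_v|+\lambda\one[s(u)\neq s(v)]\big)\leq4L^4\rho_0(u,v).
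\]
So $|\Delta f|\leq4L^4\varepsilon\rho_0(u,v)$, as required.

For the third one, fix $v,w\in T$, $j\in J_1$ and $\xi_1$. The two cuts agree on $\{v,w\}$ unless $|\ell_u-t|\leq r$ for some $u\in\{v,w\}\cap X_1$. This confines $t$ to a set of length at most $4r$, which does not depend on $\xi_2$. For each such $t$, the parameters are close with probability at most $2rL/\lambda$ over $\xi_2$. Hence $|\nu_1'-\zeta_1'|\leq8r^2L/\lambda=200L^6\eta^2$, and this difference is negligible.

By (\ref{three}) and Proposition \ref{shape}(i), there is a negligible kernel $K$ on $T$ such that
\[
d=2(\zeta_1-\zeta_1')+2\zeta_2'+L^{-2}\,\E(\tau+L^2K).
\]
The first two terms are non-negative combinations of cuts. So is the last one, by Proposition \ref{absorb}, because $CL^{-3}\rho_0\leq\tau/(4L^2)$.
\end{proof}

Next we consider the whole space. The following proof adapts the smoothing argument of \cite{OA}. Two families of directions suffice here because of Proposition \ref{dirs}(i).

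\begin{proposition}\label{global}
Let $\theta,\theta'$ be independent and uniform in $[-1,1]^m$. Then:
\begin{enumerate}
\item[(i)] $\E\,d(y_1(\theta),y_1(\theta'))\geq1/4$;
\item[(ii)] $\E\,d'(y_1(\theta),y_1(\theta'))\leq200/\sqrt q$ for every $d'\in CUT(X)$ with $d'\leq d$.
\end{enumerate}
\end{proposition}
\begin{proof}
The number $\rho(y_1(\theta),y_1(\theta'))$ differs from $\Av_1|g\cdot(\theta-\theta')|$ by at most $\eta$. Also $\E|\theta-\theta'|\geq\E\|\theta-\theta'\|_1/\sqrt m=\frac23\sqrt m$. So (i) follows from (\ref{khin}) and Proposition \ref{shape}(ii).

For (ii) we first show that every $x\in\R^J$ satisfies
\begin{equation}\label{kashin}
|w_1|\leq4|w_1-w_2|+10\|x\|_1/\sqrt q,\qquad\mbox{where }w_s=\sum_{j\in J_s}x_jg_j .
\end{equation}
We use the block decomposition familiar from compressed sensing \cite{CRT}. Order $J_s$ by decreasing $|x_j|$ and cut it into blocks of size $q$. Write $w_s=w_s'+w_s''$, where $w_s'$ comes from the first block. The Euclidean norm of each later block is at most $1/\sqrt q$ times the $\ell_1$-norm of the preceding one. So Proposition \ref{dirs}(i) gives $|w_s''|\leq2\sum_{j\in J_s}|x_j|/\sqrt q$. It also gives $|w_1'|\leq4|w_1'-w_2'|$. Hence $|w_1|\leq4|w_1-w_2|+5|w_1''|+4|w_2''|$, which implies (\ref{kashin}).

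Write $d'(v,w)=\sum_a|f^a(v)-f^a(w)|$ with finitely many real functions $f^a$. Let $\kappa$ be a smooth probability density supported in $(-1/L,1/L)^m$, with $\int|\nabla\kappa|\leq2L^2$; a product of one-dimensional bumps will do. The functions $u_s^a=(f^a\circ y_s)*\kappa$ are smooth on $[-1,1]^m$.

The function $f^a\circ y_s$ is piecewise constant, and it jumps only across the hyperplanes $g_j\cdot z\in\eta\Z$, $j\in J_s$. Therefore
\[
\nabla u_s^a(\theta)=\sum_{j\in J_s}x_j^a(\theta)\,g_j ,
\]
where $x_j^a(\theta)$ is the integral of the jump at $z$ times $\kappa(\theta-z)$ over the hyperplanes normal to $g_j$. By Proposition \ref{dirs}(i), no two $g_j$ are parallel. So, at almost every point of these hyperplanes, just one coordinate of $y_s$ changes. By Proposition \ref{shape}(ii), the absolute values of the jumps there, summed over $a$, are at most $4\eta/N$.

The marginal density $\kappa_j$ of $\kappa$ in the direction $g_j$ has total variation at most $2L^2$. So $\eta\sum_{i\in\Z}\kappa_j(t-i\eta)\leq1+2L^2\eta\leq2$ for all $t$. It follows that
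\[
\sum_a\sum_{j\in J}|x_j^a(\theta)|\leq2N\cdot\frac{4\eta}N\cdot\frac2\eta=16 .
\]
On the other hand, Proposition \ref{shape}(iii) gives $\sum_a|\nabla u_1^a-\nabla u_2^a|\leq2\lambda\int|\nabla\kappa|\leq4/L$. By (\ref{kashin}), everywhere on $[-1,1]^m$,
\begin{equation}\label{gradient}
\sum_a|\nabla u_1^a|\leq16/L+160/\sqrt q\leq176/\sqrt q .
\end{equation}

The Maurey--Pisier inequality \cite{Pi} states that $\E|u(Z)-u(Z')|\leq\sqrt{\pi/2}\;\E|\nabla u(Z)|$ for smooth $u$ and independent standard Gaussian vectors $Z,Z'$. Let $\Phi$ be the normal distribution function. The map $2\Phi-1$, applied to each coordinate, is $\sqrt{2/\pi}$-Lipschitz and carries $Z$ to a uniform point of $[-1,1]^m$. So
\[
\E|u(\theta)-u(\theta')|\leq\E|\nabla u(\theta)|
\]
for every smooth $u$ on the cube. Apply this to each $u_1^a$ and use (\ref{gradient}). By Proposition \ref{shape}(ii),
\[
\sum_a|u_1^a(\theta)-f^a(y_1(\theta))|\leq4(\sqrt m/L+\eta)\leq8/\sqrt q .
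\]
So the expectation in (ii) is at most $(176+16)/\sqrt q$.
\end{proof}

It remains to choose the parameters. Let $3\leq k\leq n$ and $\Lambda=\log k+\log\log n$. Suppose that $\sqrt{\log n}/\Lambda$ exceeds a large absolute constant. Put
\[
L=k\lceil\log n\rceil,\qquad m=\Big\lfloor\frac{\log n}{404\log L}\Big\rfloor .
\]
Then $L$ is large, $m\leq L$ and $q\geq c\log n/\Lambda^2\geq1$. By (\ref{size}), $|X|\leq\sqrt n$.

Let $\mu$ be the law of $y_1(\theta)$ for $\theta$ uniform in $[-1,1]^m$. Replace each $v\in X$ by $1+\lfloor(n-|X|)\mu(v)\rfloor$ copies at mutual distance $0$, and add arbitrary further copies until there are $n$ points. The resulting semimetric is hypermetric, since $b$ can be summed over the copies of each point. Its $k$-point restrictions are in $CUT_k$, by Proposition \ref{local}. Every member of $CUT_n$ below it vanishes between copies, and so comes from a member of $CUT(X)$ below $d$.

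The image in $X$ of the uniform measure on the $n$ points is within $1/\sqrt n$ of $\mu$ in total variation. So the two averages in Proposition \ref{global} change by at most $40\sqrt{m/n}\leq\min(1/8,1/\sqrt q)$. The ratio of the second to the first is then at most $C/\sqrt q$.

If $\sqrt{\log n}/\Lambda$ is bounded, the equilateral metric satisfies the statement below, once $C$ is large enough. We have proved:

\begin{theorem}\label{thm}
There is an absolute constant $C$ such that, for all $3\leq k\leq n$, some non-zero $d\in HYP_n$ has the following properties:
\begin{enumerate}
\item[(i)] the restriction of $d$ to any $k$ points belongs to $CUT_k$;
\item[(ii)] every $d'\in CUT_n$ with $d'\leq d$ satisfies
\[
\sum_{i<j}d'_{ij}\leq C\,\frac{\log k+\log\log n}{\sqrt{\log n}}\sum_{i<j}d_{ij}.
\]
\end{enumerate}
\end{theorem}

Taking $k=3$ gives the lower bound in (\ref{main}). The distortion of a sum of semimetrics is at most the largest distortion of a summand. So $\gamma_n$ is attained on an extreme ray of $HYP_n$, and the correspondence recalled in section \ref{ultra} gives:

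\begin{corollary}
For $n\geq3$ one has $c\sqrt{\log n}/\log\log n\leq\gamma_n\leq C\sqrt{\log n}$. The value $\gamma_n$ is attained by the squared Euclidean distance on a set of vertices of an extreme Delaunay polytope of dimension less than $n$.
\end{corollary}

Given capacities $c_{ij}\geq0$, the {\em uniform sparsest cut problem} asks for the minimum of $\sum c_{ij}d_{ij}/\sum d_{ij}$ over the non-zero $d\in CUT_n$. Take $d$ as in Theorem \ref{thm}. By linear programming duality, the largest possible left side in (ii) equals $\sum c_{ij}d_{ij}$ for some capacities satisfying $\sum_{i\in S,\,j\notin S}c_{ij}\geq|S|(n-|S|)$ for all $S$. Hence:

\begin{corollary}
Relax the uniform sparsest cut problem by keeping all hypermetric inequalities and all valid inequalities of $CUT_n$ that involve at most $k$ points. This relaxation implies the semidefinite one with triangle inequalities, and its integrality gap is at least $c\sqrt{\log n}/(\log k+\log\log n)$.
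\end{corollary}

\section{Final remarks}
Every non-cut extreme ray of $HYP_7$ is removed by a non-hypermetric facet of $CUT_7$, and \cite{DD} lists these facets ray by ray. Theorem \ref{thm} shows the limits of adding such facets for large $n$. Even the complete list of facets of $CUT_k$, imposed on all $k$-point subsets together with (\ref{hyp}), leaves a gap $(\log n)^{1/2-o(1)}$ when $k$ is a fixed power of $\log n$. The gap is unbounded as long as $\log k=o(\sqrt{\log n})$.

We have not closed the factor $\log\log n$ in (\ref{main}). It is the product of two losses of order $\sqrt{\log L}$. One comes from the number of directions, which limits $q$ to about $m/\log L$. The other comes from the bound $\log|X|=O(m\log L)$. The proof of the hypermetric inequalities loses only a constant factor in Proposition \ref{shape}(ii).

The constants are very large, so the theorem says nothing about small $n$. It also does not identify the extreme Delaunay polytopes on which $\gamma_n$ is attained. It would be interesting to have an explicit series of them with unbounded distortion.

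\begin{thebibliography}{BDDW08}

\bibitem[BDDW08]{BDDW}
R. Baraniuk, M. Davenport, R. DeVore and M. Wakin, {\em A simple proof of the restricted isometry property for random matrices}, Constructive Approximation {\bf 28} (2008) 253--263.

\bibitem[CRT06]{CRT}
E. Cand\`es, J. Romberg and T. Tao, {\em Stable signal recovery from incomplete and inaccurate measurements}, Communications on Pure and Applied Mathematics {\bf 59} (2006) 1207--1223.

\bibitem[CNR24]{CNR}
A. Chang, A. Naor and K. Ren, {\em Random zero sets with local growth guarantees}, arXiv:2410.21931; extended abstract in Proceedings of STOC 2025.

\bibitem[DD03]{DD}
M. Deza and M. Dutour, {\em The hypermetric cone on seven vertices}, Experimental Mathematics {\bf 12} (2003) 433--440; arXiv:math/0108177.

\bibitem[DD15]{DD8}
M. Deza and M. Dutour Sikiri\'c, {\em The hypermetric cone on $8$ vertices and some generalizations}, arXiv:1503.04554.

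\bibitem[DGL92]{DGL}
M. Deza, V.P. Grishukhin and M. Laurent, {\em Extreme hypermetrics and L-polytopes}, in Sets, Graphs and Numbers, Colloquia Mathematica Societatis J\'anos Bolyai {\bf 60} (1992) 157--209.

\bibitem[DL97]{DL}
M. Deza and M. Laurent, {\em Geometry of Cuts and Metrics}, Springer, 1997.

\bibitem[FRT04]{FRT}
J. Fakcharoenphol, S. Rao and K. Talwar, {\em A tight bound on approximating arbitrary metrics by tree metrics}, Journal of Computer and System Sciences {\bf 69} (2004) 485--497.

\bibitem[KM13]{KM}
D. Kane and R. Meka, {\em A PRG for Lipschitz functions of polynomials with applications to sparsest cut}, Proceedings of STOC 2013; arXiv:1211.1109.

\bibitem[KS09]{KS}
S. Khot and R. Saket, {\em SDP integrality gaps with local $\ell_1$-embeddability}, Proceedings of FOCS 2009.

\bibitem[KV15]{KV}
S. Khot and N. Vishnoi, {\em The Unique Games Conjecture, integrality gap for cut problems and embeddability of negative-type metrics into $\ell_1$}, Journal of the ACM {\bf 62} (2015), article 8.

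\bibitem[LT91]{LT}
M. Ledoux and M. Talagrand, {\em Probability in Banach Spaces}, Springer, 1991.

\bibitem[NY18]{NY}
A. Naor and R. Young, {\em Vertical perimeter versus horizontal perimeter}, Annals of Mathematics {\bf 188} (2018) 171--279.

\bibitem[Op26]{OA}
OpenAI, {\em Near-square-root logarithmic integrality gaps for uniform sparsest cut}, preprint, 24 September 2026, \texttt{github.com/openai/math}.

\bibitem[Pi86]{Pi}
G. Pisier, {\em Probabilistic methods in the geometry of Banach spaces}, in Probability and Analysis, Lecture Notes in Mathematics {\bf 1206}, Springer (1986) 167--241.

\bibitem[RS09]{RS}
P. Raghavendra and D. Steurer, {\em Integrality gaps for strong SDP relaxations of Unique Games}, Proceedings of FOCS 2009.

\end{thebibliography}
\end{document}
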